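\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Equivariant Chern classes via Poincar\'e--Hopf]
{Equivariant Chern classes of singular varieties
via the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant Chern class, Chern--Schwartz--MacPherson class,
conormal cycle, Poincar\'e--Hopf theorem}

\begin{abstract}
We give a short proof of Ohmoto's theorem on the existence of the Chern
class transformation $C^G_*$ from $G$-equivariant constructible functions
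to $G$-equivariant homology, or to equivariant Chow groups in
characteristic $0$. The transformation is defined by its forced values on
nonsingular varieties, and the Poincar\'e--Hopf theorem shows that these
values are consistent. Neither MacPherson's theorem nor the
Verdier--Riemann--Roch formula is used; both come out of the proof.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A singular complex variety has no tangent bundle, but it has a total Chern
class in homology. Answering a conjecture of Deligne and Grothendieck,
R.~MacPherson \cite{Mac} constructed a natural transformation
$C_*:\F(X)\to H_*(X)$ on constructible functions which sends $\one_X$ to
$c(TX)\frown[X]$ when $X$ is nonsingular. His proof rests on the Nash
blow-up, the local Euler obstruction and the graph construction.
C.~Sabbah \cite{Sab}, V.~Ginzburg \cite{Gin} and G.~Kennedy \cite{Ken} work
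with an isomorphism between constructible functions and conic Lagrangian
cycles, which has to be shown compatible with direct images.
P.~Aluffi \cite{Alu} gave a proof by logarithmic forms, using the weak
factorization theorem and the graph construction.

T.~Ohmoto \cite{O} extended $C_*$ to varieties with an action of a
reductive group $G$. The source of his transformation is the group
$\F^G(X)$ of \emph{equivariant constructible functions}. It is the limit,
over representations $V$, of the groups $\F^G_{inv}(X\times V)$ of invariant
constructible functions. We write $\phi_V$ for the limit maps and regard
$\F^G_{inv}(X)$ as a subgroup through $\phi_0$. The target is the
equivariant homology $H^G_*(X)=\prod_i H^G_i(X)$ of Totaro \cite{Tot} and
Edidin--Graham \cite{EG}. Ohmoto applies MacPherson's theorem, in its
analytic form, to approximations of $X\times_G EG$, and passes to the limit
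by the Verdier--Riemann--Roch formula \cite{Yok}; see also \cite{O2},
\cite{Web}. For tori, Aluffi, Mihalcea, Sch\"urmann and Su
\cite[Theorem 1.1]{AMSS} identified the resulting class with the
$\C^*$-equivariant restriction of the characteristic cycle to the zero
section. As they observe, this can serve as another definition, given the
theory of characteristic cycles.

We prove Ohmoto's theorem without any of these theories. As in \cite{O},
every $G$-variety is assumed to admit a closed equivariant embedding into a
nonsingular $G$-variety.

\begin{thm}\label{main}
Let $G$ be a complex linear algebraic group. There is a unique family of
homomorphisms
$$C^G_*:\F^G(X)\to H^G_*(X),$$
one for each complex $G$-variety $X$, such that:
\begin{enumerate}
\item[(i)] $h_*C^G_*=C^G_*h_*$ for every proper $G$-morphism $h$;
\item[(ii)] $C^G_*(\one_X)=c^G(TX)\frown[X]_G$ if $X$ is nonsingular;
\item[(iii)] $C^G_*(\alpha)=c^G(V)\frown p^*C^G_*(\phi_V\alpha)$ in
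$H^G_*(X\times V)$ for every representation $V$ and every
$\alpha\in\F^G_{inv}(X\times V)$, where $p:X\times V\to X$ is the
projection.
\end{enumerate}
On the subgroups $\F^G_{inv}(X)$ it is determined by {\rm(i)} and {\rm(ii)}
alone.
\end{thm}

This is Theorem 1.1 of \cite{O}, and for trivial $G$ it contains
MacPherson's theorem. Condition (iii), which is Corollary 4.3 of \cite{O},
makes precise the uniqueness asserted there. It expresses the
normalization at each stage of the limit, and it cannot be dropped
(see \ref{compare}).

\begin{rem}\label{remk}
The proof also gives the algebraic version \cite[Remark 1.2]{O}, with
values in equivariant Chow groups over any field of characteristic $0$
(see \ref{algebraic}).
\end{rem}

The argument is as follows. By equivariant resolution of singularities,
$\F^G_{inv}(X)$ is generated by the functions $f_*\one_M$, with $M$
nonsingular and $f:M\to X$ proper. Their classes are prescribed by (i) and
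(ii), so we only have to check that linear relations are respected. To $f$
we attach a cycle $Z(f)$ in the cotangent bundle of an ambient manifold.
The Poincar\'e--Hopf theorem shows that a relation among the cycles $Z(f)$
holds among the functions $f_*\one_M$. The converse follows from this same
statement on a smaller open set. Finally, an identity of cycles remains
true equivariantly, and the $G\times\C^*$-equivariant class of $Z(f)$ is
the homogenized direct image of the Chern class of $M$.

The ingredients are known. The idea of one cycle which computes both the
direct image of the Chern class and, through the squared distance function,
the Euler characteristics of the fibres is MacPherson's. The cycle $Z(f)$
is the Lagrangian direct image of the zero section (\cite{Sab}, \cite{Gin},
\cite{Ken}). Lemma \ref{conormal} is a standard fact of that theory, and
Proposition \ref{relations} follows from its main results; the number $I$
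in our proof is the one in Kashiwara's index formula (\cite{Kas},
\cite{Sch}). The use of $\C^*$ comes from \cite{Gin} and \cite{AMSS}, and
the definition on generators follows the pattern of \cite{BSY}. Our
contribution is the arrangement, in which the cycles $Z(f)$ serve only to
test relations. One then needs no Euler obstruction of a singular variety,
no direct image of general Lagrangian cycles, and no comparison of
embeddings. Resolution is already used in \cite{Mac}; its equivariance is
an input which \cite{O} does not require.

The paper is arranged in this way. In \S 2 we fix notation and state the
standard facts that we use. In \S 3 we study the cycles $Z(f)$, with no
group action. In \S 4 we prove Theorem \ref{main} and Remark \ref{remk}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant homology and constructible functions}

A variety is a reduced separated scheme of finite type over $\C$, possibly
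reducible. Nonsingular varieties are taken to have pure dimension. We write
$H_*$ for integral Borel--Moore homology. If $\dim X\le n$, then
$H_{2n}(X)$ is the group of algebraic $n$-cycles on $X$
\cite[Lemma 19.1.1]{F}.

\subsection{Localized Euler classes}
Let $s$ be a continuous section of a complex vector bundle $F$ of rank $r$
on a space $Y$, with zero set $Y_s$. The Thom class of $F$ pulls back by
$s$ to $H^{2r}(Y,Y-Y_s)$. Cap product with this class is a map
$$s^!:H_i(Y)\to H_{i-2r}(Y_s).$$
We keep the symbol $s^!$ for pullbacks of $s$. The usual rules for Thom
classes and cap products (cf.\ \cite[\S\S 19.1, 19.2]{F}) are:
\begin{enumerate}
\item[(E1)] $s^!$ commutes with proper pushforward, with restriction to
open sets, and with the map defined by a section of any other bundle;
\item[(E2)] $s^!$ followed by $H_*(Y_s)\to H_*(Y)$ is the cap product with
$c_r(F)$;
\item[(E3)] if $Y$ is a complex manifold and $s$ is smooth and transverse
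to zero, then $s^![Y]=[Y_s]$, with the induced orientation.
\end{enumerate}

Let $D$ be a compact domain with smooth boundary in a complex manifold, and
let $v$ be a vector field on $D$ pointing outward along the boundary.
The \emph{Poincar\'e--Hopf theorem} \cite[\S 6]{Mil} says that
\begin{equation}\label{PH}
\deg v^![D-\partial D]=\chi(D).
\end{equation}
The zeros need not be isolated, since a perturbation away from $\partial D$
does not change the left side.

\subsection{$G$-equivariant homology}\label{homology}
Let $U$ be an invariant Zariski open subset of a representation of $G$,
such that $U\to U/G$ is a principal bundle. When the complement of $U$ has
large codimension, one sets \cite[\S 2]{EG}
$$H^G_i(X)=H_{i+2\dim U/G}(X\times_GU).$$
This vanishes for $i>2\dim X$. Fundamental classes $[X]_G$, Chern classes
$c^G$, proper pushforward, the pullback isomorphism for a vector bundle,
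and $s^!$ for an equivariant section are defined on the spaces
$X\times_GU$, and obey the ordinary rules. They are compatible with the
forgetful map $H^G_i(X)\to H_i(X)$, which is restriction to a fibre of
$X\times_GU\to U/G$. We need two consequences of the definition.
\begin{enumerate}
\item[(H1)] If $\dim X\le n$, then $H^G_{2n}(X)\to H_{2n}(X)$ is injective.
Indeed, the first group is the top homology of $X\times_GU$. It is
therefore free on the classes $[W]_G$, where $W$ is the union of a
$G$-orbit of $n$-dimensional components of $X$, and $[W]_G$ maps to $[W]$.
\item[(H2)] Let $\Gamma=G\times\C^*$, with $\C^*$ acting trivially on $X$.
Let $L$ be the standard character of $\C^*$ and $t=c^\Gamma_1(L^*)$. Then
$$H^\Gamma_0(X)=\bigoplus_{j\ge0}t^jH^G_{2j}(X),$$
with uniquely determined coefficients, because the mixed quotient for
$\Gamma$ can be taken to be $(X\times_GU)\times\PP^r$ with $r$ large.
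\end{enumerate}

\subsection{$G$-equivariant constructible functions}
The group $\F(X)$ is generated by the characteristic functions $\one_W$ of
closed subvarieties. The rule $(h_*\one_W)(y)=\chi(W\cap h^{-1}(y))$ makes
it a covariant functor for proper morphisms. The invariant functions form
the subgroup $\F^G_{inv}(X)$, and
$$\F^G(X)=\varinjlim_V\F^G_{inv}(X\times V),$$
where the transition maps are the pullbacks along the projections
$V\oplus V_1\to V$. A proper $G$-morphism $h$ acts by
$h_*\phi_V=\phi_V(h\times id_V)_*$.

We use \emph{equivariant resolution of singularities}: a $G$-variety $W$ of
pure dimension admits a proper birational $G$-morphism $M\to W$ with $M$
nonsingular \cite[Theorem 3.36, Proposition 3.9.1]{Kol}.

\begin{lem}\label{generators}
The group $\F^G_{inv}(X)$ is generated by the functions $f_*\one_M$, where
$f:M\to X$ is a proper $G$-morphism and $M$ is nonsingular.
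\end{lem}

\begin{proof}
By taking level sets, it suffices to treat $\one_A$ for an invariant
constructible set $A$. We use induction on $d=\dim\overline A$. Let $M$ be
an equivariant resolution of the union of the $d$-dimensional components of
$\overline A$, and let $f:M\to X$ be the induced map. Then
$\one_A-f_*\one_M$ is invariant and is supported in dimension less
than $d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conormal cycles of proper morphisms}

Fix a nonsingular variety $N$ of dimension $n$, with cotangent bundle
$\pi:T^*N\to N$. For an irreducible closed subvariety $S$, let $T^*_SN$ be
the closure of the conormal bundle of its regular part $S_{reg}$. It is
irreducible of dimension $n$.

\subsection{Construction of $Z(f)$}
Let $f:M\to N$ be proper, with $M$ nonsingular of dimension $m$. Put
$P=f^*T^*N$, with projections $q:P\to M$ and $\tilde f:P\to T^*N$. The
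differential of $f$ gives a section
$$\sigma(y,\xi)=\xi\circ df_y\qquad(y\in M,\ \xi\in T^*_{f(y)}N)$$
of the bundle $q^*T^*M$ on $P$. Since $\tilde f$ is proper, the image
$\Lambda_f=\tilde f(P_\sigma)$ of its zero set is a closed subvariety of
$T^*N$. We define
\begin{equation}\label{Zf}
Z(f)=(-1)^m\tilde f_*\,\sigma^![P]\in H_{2n}(\Lambda_f).
\end{equation}
This commutes with restriction to open subsets of $N$. If $j:S\to N$ is the
inclusion of a nonsingular irreducible closed subvariety, then $\sigma$ is
a linear surjection on each fibre, so (E3) gives
\begin{equation}\label{Zj}
Z(j)=(-1)^{\dim S}[T^*_SN].
\end{equation}

\begin{lem}\label{conormal}
Every irreducible component of $\Lambda_f$ lies in some $T^*_SN$. Hence
$\dim\Lambda_f\le n$, and $Z(f)$ is an algebraic cycle of the form
$\sum_S b_S[T^*_SN]$.
\end{lem}

\begin{proof}
Let $K$ be an irreducible component of $P_\sigma$ and $S$ the closure of
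$fq(K)$. By generic smoothness, $fq:K\to S$ is a submersion into $S_{reg}$
at a general point $(y,\xi)$ of $K$. At such a point
$$T_{f(y)}S\subset df_y(T_yM)\subset\ker\xi .$$
Taking closures, we get $\tilde f(K)\subset T^*_SN$.
\end{proof}

\subsection{Linear relations}

\begin{prop}\label{relations}
Let $f_i:M_i\to N$ be finitely many proper morphisms from nonsingular
varieties, and let $a_i\in\Z$. Then $\sum a_iZ(f_i)=0$ as a cycle if and
only if $\sum a_if_{i*}\one_{M_i}=0$.
\end{prop}

\begin{proof}
\emph{Only if.} Fix $x\in N$ and put $\Lambda=\bigcup\Lambda_{f_i}$. It is
enough to find a homomorphism $I:H_{2n}(\Lambda)\to\Z$ with
$I(Z(f_i))=\chi(f_i^{-1}(x))$ for all $i$.

Take holomorphic coordinates $z$ centred at $x$ and let $\rho=\|z\|^2$.
The critical set of $\rho f_i$ is real analytic. It is thus a locally
finite union of connected submanifolds, on each of which $\rho f_i$ is
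constant. As the $f_i$ are proper, we can choose a small ball
$B=\{\rho<\epsilon\}$ such that no $\rho f_i$ has a critical value in
$(0,\epsilon]$.

Let $\partial\rho=\sum\bar z_\nu\,dz_\nu$, and consider the section
$$\tau(z,\xi)=\xi-\partial\rho(z)$$
of $\pi^*T^*B$ on $T^*B$. Suppose that $\tau$ vanishes at
$(z,\xi)\in\Lambda_{f_i}$. Then $\partial(\rho f_i)=\partial\rho\circ df_i$
vanishes at some point over $z$. That point is critical for the real
function $\rho f_i$, so $z=x$. Thus $\tau$ has at most one zero on
$\Lambda|_B$, and we may set
$$I(\zeta)=\deg\tau^!(\zeta|_B).$$

Let $f:M\to N$ be one of the $f_i$. On $P|_B$ the section $\tau$ is a
translation in each fibre. So it is transverse to zero, and its zero set is
the graph of $\partial\rho\circ f$, which $q$ identifies with $f^{-1}(B)$
preserving orientation. On this graph $\sigma$ equals $\partial(\rho f)$.
By (E1) and (E3),
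$$I(Z(f))=(-1)^m\deg\sigma^!\tau^![P|_B]
=(-1)^m\deg\big(\partial(\rho f)\big)^![f^{-1}(B)].$$
A hermitian metric gives a conjugate-linear isomorphism $T^*M\to TM$. It
multiplies the orientation of the fibres by $(-1)^m$ and takes
$\partial(\rho f)$ to half the gradient of $\rho f$. Put
$D_\delta=\{\rho f\le\delta\}$. The gradient points outward along the
boundary of the compact domain $D_\epsilon$, so \eqref{PH} gives
$I(Z(f))=\chi(D_\epsilon)$.

The gradient flow shows that $D_\delta$ is a deformation retract of
$D_\epsilon$ for $0<\delta\le\epsilon$. These sets form a basis of
neighbourhoods of the compact variety $f^{-1}(x)$. Hence
$H^*(f^{-1}(x))=\varinjlim H^*(D_\delta)=H^*(D_\epsilon)$, and
$I(Z(f))=\chi(f^{-1}(x))$.

\emph{If.} Assume that $\sum a_if_{i*}\one_{M_i}=0$. By Lemma
\ref{conormal} we can write $\sum a_iZ(f_i)=\sum b_S[T^*_SN]$. If this
cycle is not zero, choose $S$ of maximal dimension with $b_S\ne0$. Remove
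from $N$ the singular locus of $S$ and all the other $S'$ with
$b_{S'}\ne0$, and remove their preimages from the $M_i$. What remains of
$S$ is nonempty and nonsingular; let $j$ be its inclusion. By \eqref{Zj} we
now have
$$\sum a_iZ(f_i)-bZ(j)=0,\qquad b=(-1)^{\dim S}b_S.$$
The first part, applied to this relation, gives
$b\one_S=\sum a_if_{i*}\one_{M_i}=0$. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivariant transformation}

\subsection{Construction on invariant functions}
For a proper $G$-morphism $f:M\to X$ with $M$ nonsingular, put
$$\gamma(f)=f_*\big(c^G(TM)\frown[M]_G\big)=\sum_{j\ge0}\gamma_j(f),
\qquad\gamma_j(f)\in H^G_{2j}(X).$$

\begin{prop}\label{welldefined}
Let $f_i:M_i\to X$ be finitely many such morphisms. If
$\sum a_if_{i*}\one_{M_i}=0$, then $\sum a_i\gamma(f_i)=0$.
\end{prop}

\begin{proof}
Embed $X$ as a closed invariant subvariety of a nonsingular $G$-variety $N$
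of dimension $n$, and regard the $f_i$ as maps to $N$. Let
$\Gamma=G\times\C^*$ act on $E=T^*N|_X$, with $\C^*$ scaling the fibres.
The closed subvariety $\Lambda=\bigcup\Lambda_{f_i}$ of $E$ is invariant.
For each $f=f_i$, the section $\sigma$ is a $\Gamma$-equivariant section of
$q^*(T^*M\otimes L)$. So formula \eqref{Zf} defines a class
$Z^\Gamma(f)\in H^\Gamma_{2n}(\Lambda)$ which lifts $Z(f)$. Since
$\dim\Lambda\le n$, Proposition \ref{relations} and (H1) give
$$\sum a_iZ^\Gamma(f_i)=0.$$
By (E2), the image of $Z^\Gamma(f)$ in $H^\Gamma_{2n}(E)$ is
\begin{align*}
(-1)^m\tilde f_*q^*\big(c^\Gamma_m(T^*M\otimes L)\frown[M]_\Gamma\big)
&=\pi^*f_*\big(c^\Gamma_m(TM\otimes L^*)\frown[M]_\Gamma\big)\\
&=\pi^*\sum_jt^j\gamma_j(f),
\end{align*}
because $c^\Gamma_m(TM\otimes L^*)=\sum_jt^jc^G_{m-j}(TM)$. The map
$\pi^*:H^\Gamma_0(X)\to H^\Gamma_{2n}(E)$ is an isomorphism. By (H2) we
conclude that $\sum_ia_i\gamma_j(f_i)=0$ for every $j$.
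\end{proof}

Lemma \ref{generators} and Proposition \ref{welldefined} justify the
following definition, in which no embedding appears.

\begin{definition}
Let $c_*:\F^G_{inv}(X)\to H^G_*(X)$ be the homomorphism with
$c_*(f_*\one_M)=\gamma(f)$ for all $f$ as above.
\end{definition}

\subsection{Proof of Theorem \ref{main}}
The map $c_*$ commutes with any proper $G$-morphism $h$, since
$h_*f_*\one_M=(hf)_*\one_M$ and $h_*\gamma(f)=\gamma(hf)$. Taking $f=id$
shows that it satisfies (ii). For $p:X\times V\to X$ we have
$p^*f_*\one_M=(f\times id_V)_*\one_{M\times V}$, and $T(M\times V)$ is the
pullback of $TM\oplus V$. Hence
\begin{equation}\label{VRR}
c_*(p^*\beta)=c^G(V)\frown p^*c_*(\beta)\qquad(\beta\in\F^G_{inv}(X)).
\end{equation}
For $\alpha\in\F^G_{inv}(X\times V)$ we define
\begin{equation}\label{defC}
C^G_*(\phi_V\alpha)=c^G(V)^{-1}\frown(p^*)^{-1}c_*(\alpha)\in H^G_*(X).
\end{equation}
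Apply \eqref{VRR} to the projection $X\times V\times V_1\to X\times V$.
Since $c^G(V\oplus V_1)=c^G(V)c^G(V_1)$, the right side of \eqref{defC} is
unchanged when $V$ is replaced by $V\oplus V_1$ and $\alpha$ by its
pullback. So $C^G_*$ is a well-defined homomorphism on $\F^G(X)$. It
satisfies (i) because each operation in \eqref{defC} commutes with proper
pushforward. It equals $c_*$ on invariant functions, which gives (ii) and
(iii).

Conversely, by Lemma \ref{generators}, any family satisfying (i) and (ii)
equals $c_*$ on invariant functions. Condition (iii) then forces
\eqref{defC}. \qed

\begin{rem}
The proof of \eqref{VRR} applies to any smooth $G$-morphism $Y\to X$ of
constant relative dimension, with $M\times_XY$ in place of $M\times V$ and
the relative tangent bundle in place of $V$. This gives the equivariant
Verdier--Riemann--Roch formula \cite[Theorem 4.2]{O}.
\end{rem}

\subsection{The algebraic context}\label{algebraic}
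We prove Remark \ref{remk}. Let $G$ and $X$ be defined over a field $k$ of
characteristic $0$, with $X$ equivariantly embeddable; for instance, $X$
may be quasi-projective with a linearized action. Nilpotents play no role.
Constructible functions are now functions on the points of the scheme, and
they are pushed forward by the ($\ell$-adic) Euler characteristics of
geometric fibres. Replace $H^G_{2j}$ by the Chow group $A^G_j$ of
\cite{EG}, and let $\sigma^![P]$ be the localized top Chern class of
\cite[\S 14.1]{F}. The bound $\dim\Lambda_f\le n$ can be checked over
$\bar k$. All the arguments then apply unchanged, except for the proof of
Proposition \ref{relations}.

That proposition follows from its complex case. The $f_i$ are defined over
a finitely generated subfield of $k$, which can be embedded in $\C$. The
cycle $Z(f)$ and the function $f_*\one_M$ commute with field extension (see
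\cite[Example 6.2.9]{F} for the former), and field extension is injective
on cycles and on constructible functions. Over $\C$ the algebraic and
topological definitions give the same cycle $Z(f)$, because the cycle map
takes refined intersection with the zero section to cap product with the
Thom class \cite[\S 19.2]{F}. \qed

\subsection{Remarks on the Borel construction and uniqueness}
\label{compare}
We end by comparing Theorem \ref{main} with the formulation in \cite{O}.
Let $f:M\to X\times V$ be a proper $G$-morphism with $M$ nonsingular, and
let $U\subset V$ be as in \ref{homology}. Put $Y=f^{-1}(X\times U)/G$, with
its map $h:Y\to X\times_GU$. If $\mathfrak g$ is the adjoint
representation, then
$$c(TY)=c^G(TM)/c^G(\mathfrak g),\qquad
c(T(U/G))=c^G(V)/c^G(\mathfrak g).$$
In the degrees computed by $U$, the map $(p^*)^{-1}$ is restriction to
$X\times U$ followed by passage to the quotient. So \eqref{defC} says that
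$C^G_*(\phi_Vf_*\one_M)$ is represented by
$$c(T(U/G))^{-1}\frown h_*\big(c(TY)\frown[Y]\big).$$
This is MacPherson's class of $h_*\one_Y$ divided by the Chern class of the
base, which is Ohmoto's definition. (We take the divisor as in
\cite[Definition 6]{Web}. In \cite[\S 3.1]{O} it is written as $c^G(V)$,
without the term $c^G(\mathfrak g)$ that (ii) requires.) Thus (iii)
expresses the normalization on each mixed quotient, which is what the
uniqueness argument of \cite[\S 3.2 (b)]{O} uses.

This normalization does not follow from (i) and (ii). Let $G=\C^*$, let $X$
be a point and $V$ the standard character, and put $u=c^G_1(V)$. Then
$$C^G_*(\phi_V\one_{\{0\}})=(u-u^2+u^3-\cdots)\frown[pt]_G.$$
For any $G$ and $d\ge0$, discarding the components of $C^G_*$ of degree
less than $-2d$ gives a transformation which is compatible with the limit
system and satisfies (i) and (ii). In the example these truncations are all
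different. The example also explains why we take $H^G_*$ to be the product
of the groups $H^G_i$, as in \cite[\S 2.4]{O2}, where power series are
allowed. If one keeps the direct sum written in \cite{O}, each truncation
is a natural transformation with values in it, satisfies (ii), and agrees
with $C^G_*$ on all invariant functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Alu} P.~Aluffi,
\emph{Limits of Chow groups, and a new construction of
Chern--Schwartz--MacPherson classes},
Pure Appl. Math. Q. 2 (2006), 915--941.

\bibitem{AMSS} P.~Aluffi, L.~C.~Mihalcea, J.~Sch\"urmann and C.~Su,
\emph{Shadows of characteristic cycles, Verma modules, and positivity of
Chern--Schwartz--MacPherson classes of Schubert cells},
Duke Math. J. 172 (2023), 3257--3320; arXiv:1709.08697.

\bibitem{BSY} J.-P.~Brasselet, J.~Sch\"urmann and S.~Yokura,
\emph{Hirzebruch classes and motivic Chern classes for singular spaces},
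J. Topol. Anal. 2 (2010), 1--55.

\bibitem{EG} D.~Edidin and W.~Graham,
\emph{Equivariant intersection theory},
Invent. Math. 131 (1998), 595--634.

\bibitem{F} W.~Fulton,
\emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Gin} V.~Ginzburg,
\emph{Characteristic varieties and vanishing cycles},
Invent. Math. 84 (1986), 327--402.

\bibitem{Kas} M.~Kashiwara,
\emph{Index theorem for constructible sheaves},
Ast\'erisque 130 (1985), 193--209.

\bibitem{Ken} G.~Kennedy,
\emph{MacPherson's Chern classes of singular algebraic varieties},
Comm. Algebra 18 (1990), 2821--2839.

\bibitem{Kol} J.~Koll\'ar,
\emph{Lectures on Resolution of Singularities},
Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{Mac} R.~MacPherson,
\emph{Chern classes for singular algebraic varieties},
Ann. of Math. 100 (1974), 423--432.

\bibitem{Mil} J.~Milnor,
\emph{Topology from the Differentiable Viewpoint},
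Univ. Press of Virginia, 1965.

\bibitem{O} T.~Ohmoto,
\emph{Equivariant Chern classes of singular algebraic varieties with group
actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134.
Numbering as in arXiv:math/0407348.

\bibitem{O2} T.~Ohmoto,
\emph{A note on Chern--Schwartz--MacPherson class}, arXiv:1004.0011.

\bibitem{Sab} C.~Sabbah,
\emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux},
Ast\'erisque 130 (1985), 161--192.

\bibitem{Sch} J.~Sch\"urmann,
\emph{Lectures on characteristic classes of constructible functions},
in: Topics in Cohomological Studies of Algebraic Varieties,
Birkh\"auser, 2005, 175--201.

\bibitem{Tot} B.~Totaro,
\emph{The Chow ring of a classifying space},
Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

\bibitem{Web} A.~Weber,
\emph{Equivariant Chern classes and localization theorem},
J. Singul. 5 (2012), 153--176; arXiv:1110.5515.

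\bibitem{Yok} S.~Yokura,
\emph{On a Verdier-type Riemann--Roch for Chern--Schwartz--MacPherson
class}, Topology Appl. 94 (1999), 315--327.

\end{thebibliography}

\end{document}
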